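\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cost}{\mathsf{c}}
\setlist[enumerate]{label=(\roman*)}

\title{The rate of convergence of processes and local times\\ associated with resistance forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The process associated with a measured resistance metric space depends continuously on the space, and under an entropy condition so do its local times. We determine the modulus of this continuity up to logarithmic factors. Suppose that two compact spaces are at Gromov-Hausdorff-Prohorov distance $\eps$, and that their balls of radius $r$ have mass at least of order $r^\gamma$. We couple the two processes so that, outside an event of probability $p$, the paths are close in the Skorohod sense and the local times are close uniformly in space and time, with error $(\eps/p)^{1/(2\gamma+2)}$ times a logarithmic factor. For every $\gamma$, examples show that this power cannot be improved, either for the paths or for the local times alone. In a Prohorov-type distance, the optimal H\"older exponent is therefore $1/(2\gamma+3)$. The upper bound follows from a non-asymptotic estimate with no volume or entropy hypothesis, which also implies the convergence theorem of Noda.
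\end{abstract}

\tableofcontents

\section{Introduction}

A resistance metric and a measure determine a Markov process and its local times. Many scaling limits of random walks on fractals and critical random graphs have been obtained by showing that these objects depend continuously on the measured metric space. Croydon, Hambly and Kumagai \cite{CHK} proved this under uniform volume doubling. Croydon \cite{Cr} removed the volume condition for the processes, and Noda \cite{No} obtained the convergence of local times under a metric-entropy condition. None of these results gives a rate. Recently, Oishi \cite{Oi} found polynomial rates for semigroups and heat kernels, assuming two-sided volume bounds. His estimates concern the law at a single time, and he remarks that they are probably not optimal. For whole paths and for local times, rates have been studied in particular models, the classical one being simple random walk on $\mathbb Z$ \cite{Bo,CH}. The purpose of this article is to give a quantitative form of Noda's theorem, with the optimal exponent.

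We work in the setting of \cite{No}; see \cite{Ki} for resistance forms. Let $\FF_c$ be the collection of $G=(F,R,\rho,\mu)$, where $(F,R)$ is a compact resistance metric space, $\rho\in F$, and $\mu$ is a finite Borel measure of full support. Let $X$ be the associated Hunt process started at $\rho$. Its local time $L(x,t)$ is normalized as the density, with respect to $\mu$, of the occupation measure up to time $t$. Objects attached to a second space $G'$ carry a prime. We write $D_R(x,r)$ for a closed ball and $N_G(r)$ for the least number of such balls that cover $F$, and we set
\[
 v_G(r)=\inf_{x\in F}\mu(D_R(x,r)).
\]
For compact spaces, \cite[Theorem 1.8]{No} says the following. Suppose that $G_n\to G$ in the Gromov-Hausdorff-Prohorov topology and that, for some $\alpha\in(0,1/2)$, the sums below are finite and satisfy
\begin{equation}\label{eq:noda}
 \lim_{m\to\infty}\limsup_{n\to\infty}\sum_{k\ge m}N_{G_n}(2^{-k})^2\exp(-2^{\alpha k})=0 .
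\end{equation}
Then the processes and their local times converge jointly in law. Non-compact spaces are allowed under a non-explosion condition.

Throughout, we fix $B\ge2$, a time horizon $T>0$ and an exponent $\gamma>0$. The letters $c$ and $C$ denote small and large positive constants that depend only on these numbers and may change from line to line.

\begin{dfn}[The classes $\FF_B$ and $\FF_{B,\gamma}$]
Let $\FF_B$ consist of those $G\in\FF_c$ that have jointly continuous local times, diameter at most $B$, and $\mu(F)\in[1/B,B]$. Let $\FF_{B,\gamma}$ consist of those $G\in\FF_B$ with $v_G(r)\ge r^\gamma/B$ for all $r\in(0,1]$.
\end{dfn}

Under this volume bound, the continuity of local times is automatic \cite[Section 4.2]{No}.

\begin{dfn}[Closeness and agreement]
Suppose that $F$ and $F'$ are isometrically embedded in a metric space $(M,d)$. We call $G$ and $G'$ \emph{$\eps$-close} if $d(\rho,\rho')$, the Hausdorff distance between $F$ and $F'$, and the Prohorov distance between $\mu$ and $\mu'$ are all at most $\eps$. For a realization of the two processes, we use the following terms.
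\begin{enumerate}
\item The \emph{paths agree within $a$} if some increasing homeomorphism $\theta$ of $\RR_+$ satisfies
\[
 |\theta(t)-t|\vee d\bigl(X(t),X'(\theta(t))\bigr)\le a,\qquad t\le T.
\]
\item The \emph{local times agree within $a$} if for every $x\in F$ there is $x'\in F'$, and for every $x'\in F'$ there is $x\in F$, such that
\[
 d(x,x')\vee\sup_{t\le T}|L(x,t)-L'(x',t)|\le a .
\]
\end{enumerate}
\end{dfn}

No time change is allowed in (ii). Our first two theorems give the rate and show that it is optimal.

\begin{thm}\label{thm:upper}
Let $p\in(0,1/2]$ and $0<\eps\le cp$. If $G,G'\in\FF_{B,\gamma}$ are $\eps$-close, then there is a coupling under which, with probability at least $1-p$, both the paths and the local times agree within
\[
 C\Bigl(\frac{\eps}{p}\Bigr)^{\frac1{2\gamma+2}}\,\frac{\log^2(1/\eps)}{\log(1/p)} .
\]
\end{thm}

\begin{thm}\label{thm:lower}
Let $0<p\le c$ and $0<\eps\le cp$.
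\begin{enumerate}
\item There are $\eps$-close $G,G'\in\FF_{B,\gamma}$ such that, for every embedding and every coupling, the paths fail to agree within $c(\eps/p)^{1/(2\gamma+2)}$ with probability greater than $p$.
\item If $p\ge\sqrt\eps$, then there are $\eps$-close $G,G'\in\FF_{B,\gamma}$ such that, for every embedding and every coupling, the local times fail to agree within $c(\eps/p)^{1/(2\gamma+2)}\log^{-2}(1/\eps)$ with probability greater than $p$.
\end{enumerate}
\end{thm}

Let $\Delta_T(G,G')$ be the infimum of those $a$ for which, in some embedding and under some coupling, the spaces are $a$-close and the paths and local times agree within $a$ with probability at least $1-a$. This is a finite-horizon analogue of the metric on the space $\mathbb M_L$ of \cite{No}. Taking $p=\eps^{1/(2\gamma+3)}$ in the two theorems gives the following.

\begin{cor}\label{cor:holder}
For $0<\eps\le c$, with the supremum taken over all $\eps$-close $G,G'\in\FF_{B,\gamma}$,
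\[
 c\,\eps^{\frac1{2\gamma+3}}\le\sup\Delta_T(G,G')\le C\,\eps^{\frac1{2\gamma+3}}\log(1/\eps).
\]
\end{cor}

Theorem \ref{thm:upper} is a special case of an estimate for arbitrary spaces. Define the modulus of continuity of the local times by
\[
 \omega_G(s,p)=\min\Bigl\{a\ge0: P\Bigl(\sup_{R(x,y)\le s}\,\sup_{t\le T}|L(x,t)-L(y,t)|>a\Bigr)\le p\Bigr\}.
\]

\begin{thm}\label{thm:general}
Let $G,G'\in\FF_B$ be $\eps$-close. Take $\delta,p\in(0,c]$ and $s>0$, and set
\[
 v=v_G(\delta)\wedge1,\qquad N=N_G(s),\qquad \Lambda=\log\frac{N}{\delta p}.
\]
Take $h\in(0,\delta v]$, and suppose that $0<\eps\le\min\{s,\ ph^2,\ p\delta^2/N\}$. Then there is a coupling under which, with probability at least $1-Cp$, both the paths and the local times agree within
\[
 C\Bigl(\delta\Lambda+\frac hv\log\frac1{hp}\Bigr)\frac{\Lambda}{\log(1/p)}+\omega_G(s,p)+\omega_{G'}(3s,p).
\]
\end{thm}

\begin{rem}\leavevmode
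\begin{enumerate}
\item Theorem \ref{thm:general} implies \cite[Theorem 1.8]{No}, including its non-compact case; see Section \ref{sec:noncompact}. We use the theorem of \cite{Cr} in the proof, but not that of \cite{No}.
\item The estimates hold for each pair of spaces, so they apply to any coupling of random spaces. Volume bounds of the form required in Theorem \ref{thm:upper} are proved in \cite[Section 8]{No} for critical Galton-Watson trees, the critical Erd\H{o}s-R\'enyi graph and the critical configuration model.
\item We do not know whether the logarithm in Corollary \ref{cor:holder} can be removed. Also, optimality refers to the class $\FF_{B,\gamma}$, and a particular model may converge faster.
\end{enumerate}
\end{rem}

The proof cuts the processes into steps at Poisson times of rate $1/h$, and couples one step at a time at a cost of order $\eps/h$. This explains the condition $\eps\le ph^2$. Recording positions at the Poisson times is not enough. It misses brief visits to distant points, which the Skorohod topology detects, and it determines the local times only when $h$ is much smaller than we can afford. We therefore attach to each step a random word of labels that follows the path, and compare the expectations of smooth functions of the word and the local times. Convex duality turns this comparison into a coupling.

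Several ingredients are known. The relation between resistances and Green functions in Lemma \ref{lem:transplant} also underlies \cite{Cr,Oi}. The comparison is a replacement argument in the manner of Lindeberg. Lemma \ref{lem:dual} is a truncated form of the inequality between the quadratic Wasserstein distance and the Zolotarev distance \cite{Ri,BB}, and we prove it by the regularization of Lasry and Lions \cite{LL}.

Section \ref{sec:prelim} collects estimates on local times. Sections \ref{sec:compare} and \ref{sec:couple} compare and couple two finite networks. Theorems \ref{thm:general} and \ref{thm:upper} are proved in Section \ref{sec:proof}, and Section \ref{sec:examples} contains the examples that prove Theorem \ref{thm:lower}.

\section{Resistance forms and local times}\label{sec:prelim}

\subsection{Finite networks}

Let $V$ be a finite connected network with conductances $c_{xy}$, effective resistance $R$ and a positive measure $\mu$. Put
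\[
 Af(x)=\sum_y c_{xy}(f(x)-f(y)),\qquad \|f\|_1=\sum_x|f(x)|.
\]
The matrix $A$ is symmetric, and $\sum_xAf(x)=0$. The process $X$ has generator $-\mu^{-1}A$, so Dynkin's formula says that $f(X(t))+\sum_xAf(x)L(x,t)$ is a martingale. The standard formula for the voltage of a unit current reads
\begin{equation}\label{eq:voltage}
 A\bigl(R(\cdot,y)-R(\cdot,x)\bigr)=2(\one_x-\one_y).
\end{equation}
We regard $R$ as a matrix acting on functions.

\begin{lem}\label{lem:transplant}
Let $R'$ be another resistance metric on $V$, and set $\tilde f=f+\frac12(R-R')Af$. Then
\[
 A'\tilde f=Af,\qquad \max|\tilde f-f|\le\tfrac12\max|R-R'|\;\|Af\|_1 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:voltage}, $ARg=A'R'g=-2g$ whenever $\sum_xg(x)=0$. Hence $f+\frac12RAf$ is constant, and $A'\tilde f=-\frac12A'R'Af=Af$. The inequality is immediate.
\end{proof}

Let $\ee$ be an independent exponential time of rate $\lambda$, and let $u_\lambda(y,x)=E_yL(x,\ee)$. Then $(A+\lambda\mu)u_\lambda(\cdot,x)=\one_x$, and so $\lambda\sum_y\mu(y)u_\lambda(y,x)=1$.

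\begin{lem}\label{lem:basic}
Suppose that $V$ has diameter at most $2B$ and mass in $[1/(2B),2B]$. For $x,y,z\in V$ and $\lambda,r,t,a>0$, the following hold.
\begin{enumerate}
\item $u_\lambda(y,x)\le u_\lambda(x,x)\le r+2/\bigl(\lambda\mu(D_R(x,r))\bigr)$.
\item $|E_yL(x,t)-t/\mu(V)|\le\operatorname{diam}(V,R)$.
\item $P_y(L(x,\ee)\ge a)\le e^{-a/u_\lambda(x,x)}$ and $P_y(L(x,t)\ge a)\le e^{\lambda t-a/u_\lambda(x,x)}$.
\item If $R(x,y)\le1$, then $P_z\bigl(\sup_{t\le T}|L(x,t)-L(y,t)|>a\sqrt{R(x,y)}\bigr)\le Ce^{-ca}$.
\end{enumerate}
\end{lem}

\begin{proof}
Under $P_x$, the variable $L(x,\ee)$ is exponential with mean $u_\lambda(x,x)$. With the Markov property, this gives (iii) and the first inequality of (i). The function $g=u_\lambda(\cdot,x)$ has energy at most $g(x)$, and $g(y)\le1/(\lambda\mu(D_R(x,r)))$ for some $y\in D_R(x,r)$. Since $g(x)-g(y)\le\sqrt{rg(x)}\le(r+g(x))/2$, we obtain (i).

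Dynkin's formula and \eqref{eq:voltage} give $|E_yL(x,t)-E_yL(z,t)|\le R(x,z)$. Averaging over $z$ with respect to $\mu$ proves (ii).

For (iv), let $r=R(x,y)>0$ and $f=1+(R(\cdot,x)-R(\cdot,y)+r)/(2\sqrt r)$. Then $1\le f\le2$, $f(x)=1$, $f(y)=1+\sqrt r$ and $Af=(\one_y-\one_x)/\sqrt r$. Therefore
\[
 f(X(t))\exp\Bigl(\frac1{\sqrt r}\Bigl(\frac{L(y,t)}{1+\sqrt r}-L(x,t)\Bigr)\Bigr)
\]
is a positive martingale. With probability at least $1-2e^{-a}$, we thus have $L(y,t)-L(x,t)\le\sqrt r\,(L(x,T)+2a)$ for all $t\le T$. By (i) and (iii) with $\lambda=1$, the tail of $L(x,T)$ is at most $Ce^{-ca}$. Exchanging $x$ and $y$ completes the proof.
\end{proof}

\subsection{Finite approximation and equicontinuity}

We use the following form of \cite[Theorem 1.2]{Cr}; see also \cite[Section 5]{No}. Suppose that elements of $\FF_c$ are embedded in a common compact metric space, and that the sets, roots and measures converge to those of an element of $\FF_c$. Then the processes converge in law in the Skorohod $J_1$-topology. The next lemma adds the local times at finitely many points, by the averaging argument of \cite{CHK}.

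\begin{lem}\label{lem:approx}
Let $G\in\FF_B$, let $(V_n,R_n,\rho_n,\mu_n)$ be finite networks, and let $\pi_n:V_n\to F$ satisfy $\pi_n(\rho_n)=\rho$. Suppose that
\[
 \max_{x,y\in V_n}|R_n(x,y)-R(\pi_nx,\pi_ny)|\to0,
\]
that $\pi_n(V_n)\to F$ in the Hausdorff metric, and that $\mu_n\circ\pi_n^{-1}\to\mu$ weakly. If $\pi_n(x_n^i)=x^i$ for $i=1,\dots,m$, then
\[
 \bigl(\pi_n\circ X_n,\,(L_n(x_n^i,\cdot))_{i\le m}\bigr)\xrightarrow{\mathrm d}\bigl(X,\,(L(x^i,\cdot))_{i\le m}\bigr),
\]
where the local times carry the compact-convergence topology.
\end{lem}

\begin{proof}
Embed all the spaces in a compact metric space so that $\max_xd(x,\pi_nx)\to0$. Croydon's theorem gives the convergence of $\pi_n\circ X_n$. For $r>0$, put $f=(r-R(x^i,\cdot))\vee0$. The processes
\[
 \int_0^tf(\pi_nX_n(u))\,du\Big/\int f\circ\pi_n\,d\mu_n
\]
converge jointly with $\pi_n\circ X_n$ to the corresponding process for $X$. For large $n$, each is an average of $L_n(y,t)$ over points $y\in D_{R_n}(x_n^i,2r)$. By Lemma \ref{lem:basic}(iv), its expected uniform distance from $L_n(x_n^i,\cdot)$ on a bounded time interval is $O(\sqrt r)$. The limiting average tends to $L(x^i,\cdot)$ as $r\to0$, by the continuity of $L$. Letting $n\to\infty$ and then $r\to0$ proves the claim.
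\end{proof}

\begin{lem}\label{lem:modulus}
For $G\in\FF_B$, $s\le1/8$ and $p\le1/2$,
\[
 \omega_G(s,p)\le C\sum_{k:\,2^{-k}<2s}2^{-k/2}\bigl(\log N_G(2^{-k-1})+k+\log(1/p)\bigr).
\]
In particular, $\omega_G(s,p)\le C\sqrt s\,\log(1/(sp))$ for $G\in\FF_{B,\gamma}$.
\end{lem}

\begin{proof}
Applying Lemma \ref{lem:approx} to finite subsets of $F$ shows that Lemma \ref{lem:basic}(iv) holds for $G$. Let $S_k$ be a minimal $2^{-k}$-covering. For each $k$ in the sum, apply that estimate to all pairs in $S_k\times(S_k\cup S_{k+1})$ at distance at most $3\cdot2^{-k}$, with
\[
 a=C\bigl(\log N_G(2^{-k-1})+k+\log(1/p)\bigr).
\]
The total probability of failure is at most $p$. Chaining each point through its nearest points in the sets $S_k$, and using the continuity of $L$, we obtain the first bound. For the second, a maximal separated set shows that $N_G(r)\le B/v_G(r/2)$.
\end{proof}

\section{Comparison of two networks}\label{sec:compare}

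In this section and the next, $N\ge1$, $\delta,p\in(0,c]$, $v\in(0,1]$, $h\in(0,\delta v]$ and $\eps\le p\min\{h^2,\delta^2/N\}$. We set
\[
 \lambda=\frac1h,\quad \Lambda=\log\frac N{\delta p},\quad \tau=h\log\frac1{hp},\quad b=7\Bigl(\delta\Lambda+\frac\tau v\Bigr),\quad K=\lambda+\frac{\sqrt N}\delta .
\]
Note that $\tau\ge h$, $b\ge\delta$ and $\eps K^2\le4p$.

\begin{assum}\label{assum}
On a finite set $V$ with root $\rho$, we have two networks $(R,\mu)$ and $(R',\mu')$, of diameter at most $2B$ and mass in $[1/(2B),2B]$, with the following properties.
\begin{enumerate}
\item $\max|R-R'|\le4\eps$ and $\|\mu-\mu'\|_1\le4\eps$.
\item In each network, every closed ball of radius $3\delta$ has mass at least $v/2$.
\item A $3\delta$-covering $U$ of $(V,R)$ is given, with $|U|\le B/v$, and so is a non-empty set $S\subseteq V$, with $|S|\le N$.
\end{enumerate}
\end{assum}

Let $\nu=\one_\rho+\lambda\mu$, a measure of total mass at most $C\lambda$. By Lemma \ref{lem:basic}(i), $u_\lambda$ and $u'_\lambda$ are bounded by $7\delta$, and the same is true with $1/(\delta v)$ in place of $\lambda$. Together with Assumption \ref{assum}(i), this gives
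\begin{equation}\label{eq:nu}
 \sum_y\nu(y)\bigl(u_\lambda(y,x)+u'_\lambda(y,x)\bigr)\le C,\qquad x\in V .
\end{equation}

\subsection{Labels}

Set $\beta=\lambda v$ and $\eta=ph^2$. For $w\in U$, define
\[
 \psi_w(x)=\frac{e^{-\beta R(x,w)}}{\sum_{w'\in U}e^{-\beta R(x,w')}},\qquad V_w=\{x:\psi_w(x)>\eta\}.
\]
We have $\beta|U|\le B\lambda$ and $|U|\le\lambda$, so $|U|\eta\le ph\le1/6$. Since $\psi_w(x)\le e^{-\beta(R(x,w)-3\delta)}$,
\begin{equation}\label{eq:radius}
 V_w\subseteq D_R(w,3\delta+2\tau/v)\subseteq D_R(w,b).
\end{equation}
The function $R(\cdot,w)$ may have a large Laplacian, but $\psi$ depends only on differences of such functions. This yields the next lemma, a relative of Foster's theorem. Let
\[
 I(x)=\sum_yc_{xy}\sum_w\psi_w(x)\log\frac{\psi_w(x)}{\psi_w(y)},
\]
which is non-negative, being a sum of relative entropies.

\begin{lem}\label{lem:softmax}
There is $m\ge0$ such that $A\log\psi_w\le m$ for all $w\in U$ and
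\[
 \|m\|_1+\|I\|_1+\sum_w\|A\psi_w\|_1\le C\lambda .
\]
\end{lem}

\begin{proof}
By \eqref{eq:voltage}, $A\log\psi_w=2\beta\one_w+g$ for a function $g$ that does not depend on $w$, and $\sum_xg(x)=-2\beta$. Hence
\[
 I(x)=\sum_w\psi_w(x)A\log\psi_w(x)=2\beta\sum_w\psi_w(w)\one_w(x)+g(x).
\]
It follows that $\|I\|_1\le2\beta|U|$ and $g\le I$, so we may take $m=2\beta\one_U+I$. The inequality $1-e^{-t}\le t$ gives $A\psi_w\le\psi_wA\log\psi_w\le\psi_wm$. As $A\psi_w$ has sum zero, $\|A\psi_w\|_1\le2\sum_x\psi_w(x)m(x)$. Summing over $w$ finishes the proof.
\end{proof}

A \emph{step} consists of the process run until the exponential time $\ee$ of rate $\lambda$, together with labels chosen as follows. Let $\sigma_0=0$. At time $\sigma_{j-1}$, choose $W_j=w$ with probability $\psi_w(X(\sigma_{j-1}))$, and set
\[
 \sigma_j=\inf\{t\ge\sigma_{j-1}:X(t)\notin V_{W_j}\}.
\]
Let $k$ be the first $j$ with $\sigma_j>\ee$. The intervals $[\sigma_{j-1},\sigma_j\wedge\ee)$, $j\le k$, are the \emph{stages} of the step, and $(W_1\cdots W_k,X(\ee))$ is its \emph{type}. The step is \emph{degenerate} if some stage is empty. Steps of $X'$ are defined with the \emph{same} functions $\psi_w$ and sets $V_w$. For a step started at $y$, we write $P_y$ or $P'_y$ for its law.

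\begin{lem}\label{lem:stages}
We have $\int E_y[k]\,\nu(dy)\le C\lambda$ and $\int P_y(\text{degenerate})\,\nu(dy)\le Cp$. The same bounds hold for $P'_y$.
\end{lem}

\begin{proof}
We treat $P'_y$; the other case is identical with $\psi'=\psi$. Each stage is empty with conditional probability at most $|U|\eta\le ph$, and each non-empty stage other than the last ends with a jump. Thus $E'_y[k]<\infty$, and the second bound follows from the first.

Define $\psi'$ using $R'$, and let $m'$ be the corresponding function from Lemma \ref{lem:softmax}. Then $|\log\psi_w-\log\psi'_w|\le8\beta\eps\le1$. Put $\Gamma=\log(1/\eta)$, so that $\Gamma\ge8$ and $\log|U|\le\Gamma/2$. Consider $-\log\psi'_{W_j}(X'(t))$ during stage $j$. At the start, its mean over the choice of $W_j$ is at most $\log|U|+1$, by the bound on the entropy of a distribution on $U$. At the end it is non-negative, and it is at least $\Gamma-1$ if $j<k$. Applying Dynkin's formula to each stage and summing, we obtain
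\[
 (\Gamma-1)(E'_y[k]-1)-(\Gamma/2+1)E'_y[k]\le\sum_xu'_\lambda(y,x)m'(x).
\]
Hence $E'_y[k]\le4+\sum_xu'_\lambda(y,x)m'(x)$. We conclude by \eqref{eq:nu}.
\end{proof}

\subsection{Smooth functions of a step}

Fix a probability vector $(q_x)_{x\in S}$, and consider the process
\[
 Z(t)=\Bigl(\frac t\tau,\ \Bigl(\frac{\sqrt{q_x}\,L(x,t)}b\Bigr)_{x\in S}\Bigr)
\]
in the Euclidean space $\RR\times\RR^S$. We can write $Z(t)=\sum_x\xi(x)L(x,t)$, where the vector $\xi(x)$ has first coordinate $\mu(x)/\tau$ and, if $x\in S$, coordinate $\sqrt{q_x}/b$ at $x$. Define $Z'$ and $\xi'$ likewise. Since $\sum_x\sqrt{q_x}\le\sqrt N$,
\begin{equation}\label{eq:xi}
 \sum_x\bigl(|\xi(x)|+|\xi'(x)|\bigr)\le CK,\qquad |\xi-\xi'|\le\lambda|\mu-\mu'| .
\end{equation}

Let $H(\ww,x,z)$ be a function of a word $\ww$ over $U$, a point $x\in V$ and a vector $z$. Gradients are taken in $z$. We call $H$ a \emph{test function} if it is $C^2$ in $z$, and $|H|$, $|\nabla H|$ and the operator norm of $\nabla^2H$ are at most $4$. Set
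\[
 \phi_\ww(x,z)=E_xH\bigl(\ww W_1\cdots W_k,\,X(\ee),\,z+Z(\ee)\bigr),
\]
and let $f_{\ww w}(x,z)$ be the same expectation conditioned on $W_1=w$. The Markov property gives
\begin{equation}\label{eq:backward}
\begin{aligned}
 \phi_\ww&=\textstyle\sum_w\psi_wf_{\ww w}&&\text{on }V,\\
 f_{\ww w}&=\phi_{\ww w}&&\text{on }V\setminus V_w,\\
 Af_{\ww w}&=\lambda\mu\,\bigl(H(\ww w,\cdot)-f_{\ww w}\bigr)+\xi\cdot\nabla f_{\ww w}&&\text{on }V_w .
\end{aligned}
\end{equation}
The following bound does not depend on $|V|$ or on the conductances.

\begin{lem}\label{lem:regular}
Suppose that $H$ is $C^1$ in $z$, with $|H|,|\nabla H|\le4$. Then $\|Af_{\ww w}(\cdot,z)\|_1\le CK$ for all $\ww$, $w$ and $z$.
\end{lem}

\begin{proof}
Let $K_0$ be the supremum of these norms, which is finite because $V$ is finite. By \eqref{eq:backward}, on $V_w$ we have $|Af_{\ww w}|\le g:=8\lambda\mu+4|\xi|$, and $\|g\|_1\le CK$.

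We first bound $\|A\phi_\ww\|_1$. Fix $\ww$ and $z$, and abbreviate $f_w=f_{\ww w}(\cdot,z)$. Since $\psi_w\le\eta$ outside $V_w$,
\[
 \Sigma:=\sum_w\sum_x\psi_w(x)|Af_w(x)|\le\|g\|_1+|U|\eta K_0\le CK+K_0/6 .
\]
Write $d_{xy}f=f(x)-f(y)$. The product rule is
\[
 A(\psi_wf_w)(x)=\psi_w(x)Af_w(x)+f_w(x)A\psi_w(x)-\sum_yc_{xy}\,d_{xy}\psi_w\,d_{xy}f_w ,
\]
and in the last term we use
\[
 |d_{xy}\psi_w\,d_{xy}f_w|\le\frac{2(d_{xy}\psi_w)^2}{\psi_w(x)+\psi_w(y)}+\frac{\psi_w(x)+\psi_w(y)}8(d_{xy}f_w)^2 .
\]
Multiply by $c_{xy}$ and sum over $x,y,w$. The first term on the right is at most $4(d_{xy}\sqrt{\psi_w})^2$. The squared Hellinger distance is bounded by the relative entropy, so this term contributes at most $4\|I\|_1$. The second term contributes
\[
 \frac14\sum_w\sum_x\psi_w(x)\bigl(2f_wAf_w-A(f_w^2)\bigr)(x)\le2\Sigma+4\sum_w\|A\psi_w\|_1 ,
\]
where we used the symmetry of $A$ and $|f_w|\le4$. Lemma \ref{lem:softmax} now gives
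\begin{equation}\label{eq:phi}
 \|A\phi_\ww\|_1\le3\Sigma+C\lambda\le CK+K_0/2 .
\end{equation}

Next, $\zeta=f_{\ww w}-\phi_{\ww w}$ vanishes outside $V_w$. There we have $|A\zeta|\le-A|\zeta|$, and everywhere we have Kato's inequality $A|\zeta|\le|A\zeta|$. Hence
\[
 \sum_{x\notin V_w}|A\zeta(x)|\le\sum_{x\in V_w}A|\zeta|(x)\le\sum_{x\in V_w}|A\zeta(x)| .
\]
This implies $\|Af_{\ww w}\|_1\le\|A\phi_{\ww w}\|_1+2\|g\|_1$. As \eqref{eq:phi} holds for every word, $K_0\le CK+K_0/2$.
\end{proof}

Below, $E_yH$ and $E'_yH$ denote the means of $H$ evaluated at the type of a step and at $Z(\ee)$ or $Z'(\ee)$.

\begin{prop}\label{prop:compare}
For any test functions $H_y$, $y\in V$, we have $\int|E_yH_y-E'_yH_y|\,\nu(dy)\le Cp$.
\end{prop}

\begin{proof}
Fix $y$ and write $H=H_y$. For $f=f_{\ww w}$, define $\tilde f$ by applying Lemma \ref{lem:transplant} for each $z$. A derivative of $f$ in a unit direction is the function associated with the same derivative of $H$, and Lemma \ref{lem:regular} applies to it as well. Therefore
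\begin{equation}\label{eq:tilde}
 |\tilde f-f|+|\nabla(\tilde f-f)|\le C\eps K .
\end{equation}
Since $A'\tilde f=Af$, it follows from \eqref{eq:backward} that on $V_w$, with $H=H(\ww w,\cdot)$,
\begin{multline*}
 -A'\tilde f+\lambda\mu'(H-\tilde f)+\xi'\cdot\nabla\tilde f\\
 =\lambda(\mu'-\mu)(H-f)+(\xi'-\xi)\cdot\nabla f+\lambda\mu'(f-\tilde f)+\xi'\cdot\nabla(\tilde f-f).
\end{multline*}
By \eqref{eq:xi} and \eqref{eq:tilde}, this is bounded in absolute value by
\[
 r:=C\lambda|\mu-\mu'|+C\eps K(\lambda\mu'+|\xi'|),\qquad\text{and}\qquad\|r\|_1\le C\eps K^2 .
\]

Now run a step of $X'$ from $y$. Set $\Phi_j=\phi_{W_1\cdots W_j}(X'(\sigma_j),Z'(\sigma_j))$ if $j<k$, and let $\Phi_j$ be the final value of $H$ if $j\ge k$. Then $\Phi_0=E_yH$ and $E'_y\Phi_j\to E'_yH$. Put $f=f_{W_1\cdots W_j}$. By the first line of \eqref{eq:backward}, on $\{k\ge j\}$ the mean of $f(X'(\sigma_{j-1}),Z'(\sigma_{j-1}))$ over $W_j$ is $\Phi_{j-1}$. By the second line, $\Phi_j=f(X'(\sigma_j),Z'(\sigma_j))$ on $\{k>j\}$. Replace $f$ by $\tilde f$ in both places, and apply Dynkin's formula during stage $j$, with killing at rate $\lambda$. The drift per unit of local time is the expression bounded by $r$ above. Thus
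\[
 |E'_y[\Phi_j-\Phi_{j-1}]|\le C\eps KP'_y(k\ge j)+\sum_xr(x)E'_y\bigl[L'(x,\sigma_j\wedge\ee)-L'(x,\sigma_{j-1});\,k\ge j\bigr].
\]
Summing over $j$ gives $|E_yH-E'_yH|\le C\eps KE'_y[k]+\sum_xu'_\lambda(y,x)r(x)$. By Lemma \ref{lem:stages} and \eqref{eq:nu}, the integral of this against $\nu$ is at most $C\eps K^2\le Cp$.
\end{proof}

\section{Coupling of two networks}\label{sec:couple}

\subsection{Coupling of one step}

For two types $\mathbf t,\mathbf t'$ and vectors $z,z'$, define the cost $\cost$ to be $1$ if $\mathbf t\ne\mathbf t'$, and $1\wedge|z-z'|^2$ otherwise.

\begin{lem}\label{lem:dual}
For any two laws $P,P'$ of a pair $(\mathbf t,z)$,
\[
 \inf_Q\int\cost\,dQ\le\sup_H\Bigl(\int H\,dP'-\int H\,dP\Bigr),
\]
where $Q$ ranges over couplings and $H$ over test functions.
\end{lem}

\begin{proof}
By Kantorovich duality \cite[Theorem 1.3]{Vi}, the left side equals the supremum of $\int g\,dP'-\int f\,dP$ over bounded continuous $f,g$ with $g(\mathbf t',z')-f(\mathbf t,z)\le\cost$. We may normalize so that $\inf f=0$. Then $g\le1$, and we may replace $f$ by $f\wedge1$. For each type, which we omit from the notation, put
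\[
 g_1(u)=\inf_z\bigl(f(z)+|u-z|^2\bigr),\qquad H(z)=\sup_u\bigl(g_1(u)-2|u-z|^2\bigr).
\]
Then $g\vee0\le g_1\le H\le f\le1$. The function $H(z)+2|z|^2$ is convex. Moreover,
\[
 H(z)-2|z|^2=\sup_u\bigl((g_1(u)-|u|^2)-|u-2z|^2\bigr)
\]
is concave, because the expression under the supremum is jointly concave. Hence $H$ is differentiable and $\nabla H$ is $4$-Lipschitz. Since $0\le H\le1$, this gives $|\nabla H|^2\le8$. Mollification approximates $H$ uniformly by test functions, and $g\le H\le f$ yields the claim.
\end{proof}

For a pair of steps with durations $\ee,\ee'$, write $\ell_x=L(x,\ee)$ and $\ell'_x=L'(x,\ee')$. Let $\cost_x=1$ if the types differ, and otherwise let
\[
 \cost_x=1\wedge\Bigl(\frac{(\ee-\ee')^2}{\tau^2}+\frac{(\ell_x-\ell'_x)^2}{b^2}\Bigr).
\]

\begin{prop}\label{prop:step}
There are couplings $Q_y$ of $P_y$ and $P'_y$, $y\in V$, such that
\[
 \int Q_y[\cost_x]\,\nu(dy)\le Cp\qquad\text{for every }x\in S.
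\]
\end{prop}

\begin{proof}
Fix a probability vector $q$. By concavity, $\sum_xq_x\cost_x\le\cost$, where $\cost$ is evaluated at the types and at $Z(\ee)$, $Z'(\ee')$. A coupling of these variables extends to the whole steps by conditional distributions. Lemma \ref{lem:dual} and Proposition \ref{prop:compare} therefore give a family $(Q_y)$, depending on $q$, with
\[
 \sum_xq_x\int Q_y[\cost_x]\,\nu(dy)\le C_1p ,
\]
where $C_1$ does not depend on $q$. As $(Q_y)$ ranges over all families of couplings, the vectors $(\int Q_y[\cost_x]\,\nu(dy))_{x\in S}$ form a convex subset of $\RR^S$. If this set missed $(-\infty,2C_1p)^S$, a separating hyperplane would give a probability vector $q$ that contradicts the last display.
\end{proof}

\subsection{Iteration}

\begin{prop}\label{prop:finite}
Under Assumption \ref{assum}, the processes started at $\rho$ can be coupled so that the following hold with probability at least $1-Cp$.
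\begin{enumerate}
\item Some increasing homeomorphism $\theta$ of $\RR_+$ satisfies $|\theta(t)-t|\le2\tau$ and $R(X(t),X'(\theta(t)))\le2b$ for all $t\le T$.
\item $\displaystyle\max_{x\in S}\sup_{t\le T}|L(x,t)-L'(x,t)|\le Cb\Lambda/\log(1/p)$.
\end{enumerate}
\end{prop}

\begin{proof}
We build both processes by concatenating steps. Let $t_i$ and $t'_i$ be the times at which the $i$-th steps end, with $t_0=t'_0=0$, and let $Y_i=X(t_i)$. If the types of all earlier steps agree, then both $i$-th steps start at $Y_{i-1}$, and we sample them from $Q_{Y_{i-1}}$. Otherwise, we sample them independently. Each process has the correct law, and $(t_i)_{i\ge1}$ is a Poisson process independent of $X$.

Call step $i$ \emph{active} if all earlier types agree and $t_{i-1}\le T$. This event is determined by the earlier steps. For $g\ge0$, Lemma \ref{lem:basic}(ii) gives
\begin{equation}\label{eq:active}
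 E\sum_{i\text{ active}}g(Y_{i-1})\le g(\rho)+\lambda\sum_xg(x)\mu(x)EL(x,T)\le C\int g\,d\nu .
\end{equation}
In the same way, from the start of any step onwards, the conditional mean of the remaining sum is at most $\max g+C\int g\,d\nu$.

\emph{The paths.} We apply \eqref{eq:active} with Proposition \ref{prop:step}, Lemma \ref{lem:stages} and $P(\ee>\tau)=hp$. With probability at least $1-Cp$, in every active step the types agree, neither step is degenerate, and both durations are at most $\tau$.

The variables $\ee\wedge\tau-\ee'\wedge\tau$ of the active steps are martingale differences, and their squares are bounded by $\tau^2\cost_x$. By Doob's inequality and \eqref{eq:active}, all their partial sums are at most $\tau$ in absolute value, with probability at least $1-Cp$.

On these events, the last active step $n$ satisfies $t_n>T$, and
\begin{equation}\label{eq:lag}
 t_i-t_{i-1}\le\tau,\qquad t'_i-t'_{i-1}\le\tau,\qquad|t_i-t'_i|\le\tau,\qquad 1\le i\le n .
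\end{equation}
Let $\theta$ map each stage of these steps of $X$ linearly onto the corresponding stage of $X'$, and extend it with slope one. Then $X(t)$ and $X'(\theta(t))$ lie in a common set $V_w$ for each $t\le T$. So (i) follows from \eqref{eq:radius} and \eqref{eq:lag}.

\emph{Increments of local times.} Suppose that $L(x,t+\tau)-L(x,t)>2b$ for some $t\le T+\tau$. Then, for some $j\ge1$, the local time at $x$ reaches $jb$ by time $T+2\tau$, and gains a further $b$ within time $\tau$. Use the strong Markov property and Lemma \ref{lem:basic}(iii) with rate $1/(\delta v)$. The probability of this event is at most
\[
 \frac{EL(x,T+2\tau)}b\exp\Bigl(\frac\tau{\delta v}-\frac b{7\delta}\Bigr)\le\frac C\delta e^{-\Lambda}=\frac{Cp}N .
\]
The same holds for $L'$. Hence, with probability at least $1-Cp$,
\begin{equation}\label{eq:window}
 L(x,t+\tau)-L(x,t)\le2b,\quad L'(x,t+\tau)-L'(x,t)\le2b,\qquad x\in S,\ t\le T+\tau .
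\end{equation}

\emph{Local times at the ends of steps.} Fix $x\in S$. Choose a $C^2$ function $\chi$ with $\chi(t)=t$ on $[0,2]$, $|\chi|\le3$, $0\le\chi'\le1$ and $|\chi''|\le4$. For a pair of steps, set
\[
 J=b\bigl(\chi(\ell_x/b)-\chi(\ell'_x/b)\bigr).
\]
Then $|J|\le3b$, $|J|\le\ell_x\vee\ell'_x$ and $J^2\le9b^2\cost_x$. Let $\kappa=\log(1/p)/(6b)$, which is at most $1/(42\delta)$, and let
\[
 g(y)=\kappa\,|Q_y[J]|+\kappa^2Q_y[J^2e^{\kappa|J|}].
\]
We have $Q_y[e^{\pm\kappa J}]\le e^{g(y)}$. The tails of $\ell_x$ and $\ell'_x$ are bounded by $e^{-a/(7\delta)}$, so $\max g\le C$. Proposition \ref{prop:compare}, with $q=\one_x$ and $H=\chi(z_x)$, gives $\int|Q_y[J]|\,\nu(dy)\le Cbp$. Using Proposition \ref{prop:step} and $e^{3\kappa b}=p^{-1/2}$ for the other term, we find that
\[
 \int g\,d\nu\le Cp\log(1/p)+Cp^{1/2}\log^2(1/p)\le C .
\]

Thus every term of $\Sigma=\sum_{i\text{ active}}g(Y_{i-1})$, and the conditional mean of every remainder, is at most some constant $C_2$. We now argue as in Khas'minskii's lemma. When the running sum first exceeds $4C_2j$, it overshoots by at most $C_2$. By Markov's inequality, it then exceeds $4C_2(j+1)$ with conditional probability at most $1/3$. Hence $P(\Sigma>C\Lambda)\le e^{-\Lambda}$.

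The processes $\exp\bigl(\sum(\pm\kappa J_i-g(Y_{i-1}))\bigr)$, with sums over active steps, are supermartingales. Therefore, with probability at least $1-3e^{-\Lambda}$, all partial sums of the $J_i$ are at most $C\Lambda/\kappa$ in absolute value. A union bound over $x\in S$ costs $3Ne^{-\Lambda}\le3p$.

When \eqref{eq:lag} and \eqref{eq:window} hold, $J=\ell_x-\ell'_x$ in every active step. So
\[
 |L(x,t_i)-L'(x,t'_i)|\le Cb\Lambda/\log(1/p),\qquad x\in S,\ i\le n.
\]
Every $t\le T$ is within $\tau$ of some $t_{i-1}$ with $i\le n$, and within $2\tau$ of the corresponding $t'_{i-1}$. Now \eqref{eq:window} gives (ii), because $\Lambda\ge\log(1/p)$.
\end{proof}

\section{Proof of Theorems \ref{thm:general} and \ref{thm:upper}}\label{sec:proof}

\subsection{Compact spaces}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take a minimal $s$-covering of $F$, and pair each of its points $x$ with a point $x'\in F'$ such that $d(x,x')\le\eps$. Let $S$ be the set of these pairs. Let $U$ be obtained in the same way from a maximal subset of $F$ whose pairwise distances exceed $2\delta$. The balls of radius $\delta$ around these points are disjoint, so $|U|\le B/v$.

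Choose finite $1/n$-coverings $F_n\subseteq F$ and $F'_n\subseteq F'$ that contain the roots and the points just chosen. Move $\mu$ and $\mu'$ to nearest points of these sets, obtaining $\mu_n$ and $\mu'_n$. For large $n$, the Hausdorff and Prohorov distances between the two finite spaces are less than $2\eps$. Set
\[
 V_n=\{(x,x')\in F_n\times F'_n:d(x,x')\le2\eps\},
\]
with root $(\rho,\rho')$ and surjective projections $\pi_n,\pi'_n$.

By the max-flow min-cut theorem, there is a measure on $V_n$ whose marginals are dominated by $\mu_n$ and $\mu'_n$, and whose mass is
\[
 \min_{A\subseteq F_n}\Bigl(\mu_n(F_n\setminus A)+\mu'_n\bigl(\pi'_n\pi_n^{-1}A\bigr)\Bigr)\ge\mu_n(F_n)-2\eps .
\]
By symmetry, this mass is also at least $\mu'_n(F'_n)-2\eps$. Adding to this measure a lift of the unused part of $\mu_n$, or of $\mu'_n$, gives two measures on $V_n$. They project to $\mu_n$ and $\mu'_n$ respectively, and their $\ell^1$-distance is at most $4\eps$. We add mass $1/(n|V_n|)$ at every point to both.

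For distinct $x,y\in V_n$, put
\[
 R_n(x,y)=R(\pi_nx,\pi_ny)+\frac2n,\qquad R'_n(x,y)=R'(\pi'_nx,\pi'_ny)+\frac2n .
\]
These are resistance metrics. Indeed, one attaches an edge of resistance $1/n$ at $\pi_nx$ (or $\pi'_nx$) for each $x\in V_n$, and restricts the metric to the new vertices. We have $|R_n-R'_n|\le4\eps$. For large $n$, every $R_n$-ball of radius $2\delta$ has first measure at least $v$. Hence every $R'_n$-ball of radius $3\delta$ has second measure at least $v-4\eps\ge v/2$. So Assumption \ref{assum} holds for large $n$.

Apply Proposition \ref{prop:finite} with horizon $T+1$, and project the two processes to $F$ and $F'$. By Lemma \ref{lem:approx}, each projected process converges in law, jointly with its local times on $S$. The couplings are therefore tight. Pass to a subsequence, and realize the convergence almost surely. With probability at least $1-Cp$, the conclusions of Proposition \ref{prop:finite} hold for infinitely many $n$. On this event,
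\[
 \max_{(x,x')\in S}\sup_{t\le T}|L(x,t)-L'(x',t)|\le Cb\Lambda/\log(1/p).
\]
Composing $\theta$ with the time changes given by the $J_1$-convergence shows that the limiting paths agree within $4b$.

Finally, let $y\in F$ and $y'\in F'$ satisfy $d(y,y')\le\eps$. Choose $(x,x')\in S$ with $R(x,y)\le s$. Then $R'(x',y')\le s+2\eps\le3s$. Outside a further event of probability $2p$, the bound on local times thus extends to all such $(y,y')$, with the additional error $\omega_G(s,p)+\omega_{G'}(3s,p)$. Every point of $F$ or $F'$ belongs to such a pair, and $\eps\le b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Apply Theorem \ref{thm:general} with a small constant multiple of $p$ in place of $p$, and with
\[
 \delta=C_3(\eps/p)^{1/(2\gamma+2)},\qquad h=\delta^{\gamma+1}/B,\qquad s=\delta^2 .
\]
Then $h\le\delta v$ and $N\le C\delta^{-2\gamma}$, so the condition on $\eps$ holds if $C_3$ is large. Both $\Lambda$ and $\log(1/(hp))$ are at most $C\log(1/\eps)$. By Lemma \ref{lem:modulus}, the two moduli are at most $C\delta\log(1/\eps)$. The total error is at most $C\delta\log^2(1/\eps)/\log(1/p)$.
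\end{proof}

\subsection{Non-compact spaces}\label{sec:noncompact}

Let $G$ belong to the class $\check\FF$ of possibly non-compact spaces considered in \cite{No}. Write $G^{(r)}$ for its restriction to the closure of the open ball of radius $r$ around the root, and $\sigma^{(r)}$ for the exit time from that open ball. By \cite[Lemma 5.9]{No}, the process and local times of $G^{(r)}$ can be realized so that they coincide with those of $G$ before $\sigma^{(r)}$. Extending a coupling by conditional distributions gives the following.

\begin{cor}\label{cor:local}
Let $G,G'\in\check\FF$. Suppose that Theorem \ref{thm:upper} or \ref{thm:general} gives a coupling for $G^{(r)}$ and $G'^{(r)}$ with error $a\le1$ and failure probability $p$. Then $X$ and $X'$ can be coupled so that their paths, and their local times on the two balls, agree within $a$ outside an event of probability at most
\[
 p+P(\sigma^{(r)}\le T+1)+P'(\sigma'^{(r)}\le T+1).
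\]
\end{cor}

To recover \cite[Theorem 1.8]{No}, let $G_n\to G$ satisfy its hypotheses, and embed all the spaces in one space in which they converge. The limit belongs to $\check\FF$ by \cite[Proposition 5.1]{No}. Fix $T$ and $p$. By \cite[Lemma 5.3]{No} and the recurrence of $X$, we can choose an arbitrarily large $r$ such that $G_n^{(r)}\to G^{(r)}$ and the exit probabilities are at most $p$ for large $n$. The constant $C$ in Theorem \ref{thm:general} now depends on $r$, so we apply that theorem with $p/C$ in place of $p$.

Condition \eqref{eq:noda} for the balls gives $\log N_{G_n^{(r)}}(2^{-k})\le2^{\alpha k}$ for all large $k$ and $n$. By Lemma \ref{lem:modulus}, the moduli are uniformly small when $s$ is small. Having fixed $s$, choose $\delta$ and then $h$ so that the remaining error is small. The condition on $\eps$ holds for all large $n$, and Corollary \ref{cor:local} yields the convergence.

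\section{Examples: proof of Theorem \ref{thm:lower}}\label{sec:examples}

\subsection{Two perturbations of a spider}

Take an integer $k\ge1$ and $\delta,q\in(0,1)$, and put $n=\lfloor k^{-1}(k\delta)^{-\gamma}\rfloor$ and $\zeta=q/n^2$. We assume that
\begin{equation}\label{eq:small}
 n\ge3\qquad\text{and}\qquad k^2\delta\le c .
\end{equation}
Start from the tree with root $\rho$ and $n$ legs, each consisting of $k$ edges of resistance $\delta$. Let $d_0$ be its graph metric. We call the leaves \emph{tips}, and the other non-root vertices \emph{interior}. Give the root mass $1/2$ and every other vertex mass $1/(2nk)$. We form two networks from this tree.
\begin{itemize}
\item For $G$, join every tip to $\rho$ by an extra edge of conductance $n\zeta$.
\item For $G'$, join every pair of tips by an extra edge of conductance $\zeta$.
\end{itemize}
In both networks, every vertex is within distance $k\delta$ of $\rho$ and has mass at least $(k\delta)^\gamma/2$. Hence $G,G'\in\FF_{B,\gamma}$.

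\begin{lem}\label{lem:spider}
The spaces $G$ and $G'$ can be embedded so as to be $16qk^{2\gamma+4}\delta^{2\gamma+2}$-close. Both $R$ and $R'$ are within $\delta/100$ of $\delta d_0$.
\end{lem}

\begin{proof}
Let $g_0$, $g$ and $g'$ be the Green matrices of the tree, $G$ and $G'$, killed at $\rho$. The matrices $g_0$ and $g$ have one block for each leg, with entries in $[0,k\delta]$. The resolvent identity gives $0\le g_0-g\le n\zeta k^2\delta^2$ entrywise.

Let $e$ be the indicator vector of the tips. On the non-root vertices, $A'=A-\zeta ee^{\mathsf T}$. Since $\zeta e^{\mathsf T}ge\le\zeta nk\delta\le1/2$, we have entrywise
\[
 0\le g'-g=\frac{\zeta\,ge\,e^{\mathsf T}g}{1-\zeta e^{\mathsf T}ge}\le2\zeta k^2\delta^2 .
\]
Now $R(x,y)=g(x,x)+g(y,y)-2g(x,y)$, and likewise for the other networks. This proves the second claim, by \eqref{eq:small}. It also gives
\[
 |R-R'|\le4\zeta k^2\delta^2\le16qk^{2\gamma+4}\delta^{2\gamma+2}.
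\]
The first claim follows by placing corresponding vertices at this last distance from each other.
\end{proof}

Call a jump along an extra edge \emph{special}. In either network, the extra conductances at all vertices add up to at most $2q$. By Lemma \ref{lem:basic}(ii), the number of special jumps by time $T$ has mean at most $Cq$, from any starting point. By the Markov property, its second factorial moment is at most $Cq^2$.

Let $\mathcal E'$ be the following event. The process $X'$ makes a special jump such that the holding periods just before and just after it lie in $[0,T/2]$, and each carries local time at least $\delta$.

\begin{lem}\label{lem:event}
We have $P'(\mathcal E')\ge cq-Cq^2$.
\end{lem}

\begin{proof}
The total conductance $c_*$ at a tip lies in $[1/\delta,2/\delta]$. By Lemma \ref{lem:basic}(ii), $EL'(x,T/4)\ge T/8$ for every $x$. So the mean number of departures from tips by time $T/4$ is at least $c_*nT/8$, and the same is true of arrivals.

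With probability at least $c(n-1)\zeta/c_*$, an arrival is followed by a holding period of local time in $[\delta,2\delta]$, a special jump, and another such period. The two periods last at most $4\delta\le T/4$ in total. Thus the number $Z$ of jumps as in $\mathcal E'$ has mean at least $cq$. Finally, $P'(Z\ge1)\ge EZ-E[Z(Z-1)]$.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take $q=C_4p$, with $C_4$ large and $p\le c$, so that $P'(\mathcal E')\ge4p$. Let $k=1$ for (i) and $k=\lceil2\log(1/\eps)\rceil$ for (ii). Set
\[
 \delta=\Bigl(\frac{\eps}{16qk^{2\gamma+4}}\Bigr)^{1/(2\gamma+2)},\qquad a=\delta/100 .
\]
Condition \eqref{eq:small} holds in case (i) because $\eps\le cp$. In case (ii), it holds because $k\delta\le\eps^{1/(4\gamma+4)}$ and $\eps\le c^2$. By Lemma \ref{lem:spider}, the spaces can be embedded $\eps$-close. Also, $a\ge c(\eps/p)^{1/(2\gamma+2)}k^{-2}$. Now fix any embedding and any coupling.

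(i) Every jump of $X$ has length at most $\delta$. On $\mathcal E'$, the process $X'$ makes a jump of length at least $1.9\delta$ by time $T/2$. So on $\mathcal E'$ the paths cannot agree within $a$.

(ii) Suppose that the local times agree within $a$. By Lemma \ref{lem:spider}, the relation $d(x,x')\le a$ is a bijection between the two spaces that preserves $d_0$. It therefore preserves the set of tips and the set of interior vertices. If $\mathcal E'$ occurs, then so does the following event $\mathcal E$ for $X$. Over some time interval in $[0,T]$, the local time increases at two different tips, and increases by at most $2a$ at every interior vertex.

It remains to show that $P(\mathcal E)\le2p$. During such an interval, $X$ travels from one tip to $\rho$, and then to another tip. The probability of two or more special jumps by time $T$ is at most $Cq^2\le p$. If there is at most one, then one of the two journeys crosses a whole leg. This requires an entry into the interior of a leg, followed by $k-1$ consecutive holding periods at interior vertices, each of local time at most $2a$.

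The mean number of entries by time $T$ is at most $Cn/\delta$. The local time of a holding period at an interior vertex is exponential with rate $2/\delta$, so it is at most $2a$ with probability at most $4a/\delta<1/e$. The probability of such a crossing is therefore at most
\[
 C(n/\delta)e^{-k}\le C\delta^{-\gamma-1}\eps^2\le Ck^{\gamma+2}\eps^{3/2}\le p .
\]
Hence the local times fail to agree within $a$ with probability at least $P'(\mathcal E')-P(\mathcal E)\ge2p$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} K. Bo{\l}botowski and G. Bouchitt\'e, \emph{Sharp inequalities between Zolotarev and Wasserstein distances in $\mathrm P_2(\mathbb R^d)$}, arXiv:2511.00232.
\bibitem{Bo} A. N. Borodin, \emph{On the character of convergence to Brownian local time. I}, Probab. Theory Related Fields \textbf{72} (1986), 231--250.
\bibitem{Cr} D. A. Croydon, \emph{Scaling limits of stochastic processes associated with resistance forms}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{54} (2018), 1939--1968.
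\bibitem{CHK} D. A. Croydon, B. M. Hambly and T. Kumagai, \emph{Time-changes of stochastic processes associated with resistance forms}, Electron. J. Probab. \textbf{22} (2017), paper no.~82.
\bibitem{CH} M. Cs\"org\H{o} and L. Horv\'ath, \emph{On best possible approximations of local time}, Statist. Probab. Lett. \textbf{8} (1989), 301--306.
\bibitem{Ki} J. Kigami, \emph{Resistance forms, quasisymmetric maps and heat kernel estimates}, Mem. Amer. Math. Soc. \textbf{216} (2012), no.~1015.
\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{A remark on regularization in Hilbert spaces}, Israel J. Math. \textbf{55} (1986), 257--266.
\bibitem{No} R. Noda, \emph{Convergence of local times of stochastic processes associated with resistance forms}, arXiv:2305.13224.
\bibitem{Oi} K. Oishi, \emph{Convergence rate estimates for semigroups and heat kernels associated with resistance forms}, arXiv:2605.23308.
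\bibitem{Ri} E. Rio, \emph{Upper bounds for minimal distances in the central limit theorem}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{45} (2009), 802--817.
\bibitem{Vi} C. Villani, \emph{Topics in optimal transportation}, Graduate Studies in Mathematics, vol.~58, American Mathematical Society, 2003.
\end{thebibliography}

\end{document}
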